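# Exact limits on the ac Hall response, and a model with two relaxation rates, in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a local self-energy can give different relaxation rates to the longitudinal and Hall currents. In a wide band, every such self-energy satisfies $R_H(2\pi iT)=R_0$, where $R_0$ is the band Hall constant. For scattering by an arbitrary bosonic bath we prove the sharp bounds $1\le R_H(0)/R_0\le 4/3$, with $6/5$ replacing $4/3$ for a symmetric bath. We also prove that $|R_H(\omega)/R_0|$ is bounded by an absolute constant at all frequencies, temperatures and couplings. The anomalous exponents reported for the simplified Hubbard model cannot hold asymptotically. Two rates are nevertheless possible in $d=\infty$. We solve a model in which $\rho\propto T$ and $\cot\theta_H\propto T^2$ as $T\to0$, and whose ac Hall angle relaxes much more slowly than its longitudinal current.

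## I. INTRODUCTION

In the normal state of the cuprates, a resistivity linear in $T$ coexists with an inverse Hall angle close to $T^2$ [1]. Far-infrared transmission has extended the Hall measurements to finite frequency [2]. The data are commonly discussed in terms of Anderson's two relaxation rates [3],

$$\sigma_{xx}(\omega)\propto\frac1{\Gamma_{tr}-i\omega},\qquad \tan\theta_H(\omega)\propto\frac1{\Gamma_H-i\omega},\tag{1}$$

with $\Gamma_{tr}\propto T$ and $\Gamma_H\propto T^2$. Other explanations invoke scattering sensitive to charge conjugation [4], skew scattering [5], or a lifetime that varies around the Fermi surface [6].

The limit $d=\infty$ allows a controlled study of this problem, since the self-energy is local and vertex corrections vanish [7]. Laad and Craco [8] evaluated the ac Hall response of the simplified Hubbard (Falicov-Kimball) model numerically in this limit. They reported exponents $0.9$ and $1.8$ in the longitudinal and Hall responses, and interpreted them as two relaxation rates.

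Later work also treated particular models. Lange and Kotliar [9] found the low- and high-temperature limits of the Hubbard model. Ding, Žitko and Shastry [10] extracted two distinct ac rates above its Fermi liquid scale. Valentinis *et al.* [11] obtained a superlinear $\cot\theta_H$ in a Yukawa-SYK model. In both of the latter studies the effect is a crossover, which relies on the energy dependence of the band transport functions and disappears as $T\to0$. Band-edge effects were analyzed in Ref. [12]. These works neither bound what a general local self-energy can do, nor give two rates in the low-temperature limit.

In this letter we address both questions analytically. We derive an identity valid for every local self-energy in a wide band, and bounds valid for every bosonic bath. We then examine the model of Ref. [8] at finite bandwidth. Finally, we construct a local model that does have two rates as $T\to0$.

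## II. COMPUTATION OF THE AC CONDUCTIVITY TENSOR

Consider a single band $\epsilon_{\bf k}$ with tetragonal symmetry and a local self-energy. The propagator is $G=1/(\zeta-\xi)$, where $\xi=\epsilon_{\bf k}$ and $\zeta(z)=z+\mu-\Sigma(z)$. We set $\hbar=k_B=1$. The band enters through

$$\Phi(\xi)=e^2\sum_{\bf k}v_x^2\,\delta(\xi-\epsilon_{\bf k}),\qquad \Psi(\xi)=e^3B\sum_{\bf k}(v_x^2\partial_yv_y-v_xv_y\partial_xv_y)\,\delta(\xi-\epsilon_{\bf k}),$$

with sums taken per unit volume. To first order in the field $B$, the Kubo formulas [7,13] at a bosonic Matsubara frequency $\nu>0$ can be written

$$\sigma_{xx}(i\nu)=-\frac T{2\nu}\sum_n\int d\xi\,\Phi\,(G'-G)^2,\qquad \sigma_{xy}(i\nu)=\frac{iT}{2\nu}\sum_n\int d\xi\,\Psi\,GG'(G'-G).\tag{2}$$

Here $G,\zeta$ are evaluated at $i\omega_n$, and $G',\zeta'$ at $i\omega_n+i\nu$. The Hall constant is $R_H=\sigma_{xy}/B\sigma_{xx}^2$, and $\tan\theta_H=\sigma_{xy}/\sigma_{xx}$.

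Except when discussing Ref. [8], we take the *wide-band limit*. That is, $\Phi$, $\Psi$ and the bare density of states are replaced by their Fermi-level values, with $\Psi\neq0$. No restriction is placed on $\Sigma/T$ or $\omega/T$, so quasiparticles need not exist. We write $\omega_c=\Psi/\Phi$ and $R_0=\Psi/B\Phi^2$.

Put $M=-i(\zeta'-\zeta)$. Then $\int d\xi\,GG'$ equals $2\pi/M$ for $-\nu<\omega_n<0$ and vanishes otherwise, while $\int d\xi\,G^2=0$. Since $GG'(G'-G)=(\partial_\zeta-\partial_{\zeta'})GG'$, Eq. (2) becomes

$$\sigma_{xx}=\Phi\langle M^{-1}\rangle,\qquad\sigma_{xy}=\Psi\langle M^{-2}\rangle,\qquad r(\omega)\equiv\frac{R_H(\omega)}{R_0}=\frac{\langle M^{-2}\rangle}{\langle M^{-1}\rangle^2}.\tag{3}$$

At $\nu=2\pi kT$, the bracket is the arithmetic mean over the $k$ frequencies in the window $-\nu<\omega_n<0$.

On the real axis write $\Sigma=\Sigma_1-i\Gamma$ and $\omega=2h\ge0$. The usual continuation turns the bracket into an average over an energy $y$ with probability density $w$, where

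$$w(y)=\frac{f(y-h)-f(y+h)}{2h},\qquad M=\Gamma(y-h)+\Gamma(y+h)-i\,[\omega+\Sigma_1(y-h)-\Sigma_1(y+h)].\tag{4}$$

Here $f$ is the Fermi function, and $n_B$ will denote the Bose function.

For impurities and a local bosonic bath, the wide-band self-energy has the Eliashberg form [14]

$$\Gamma(\epsilon)=\Gamma_0+\pi\!\int d\Omega\,\alpha(\Omega)[n_B(\Omega)+f(\Omega-\epsilon)],\qquad \Sigma_1(\epsilon)=\Sigma_1(0)+\!\int d\Omega\,\alpha(\Omega)[P(\Omega-\epsilon)-P(\Omega)],\tag{5}$$

where $P(x)={\rm Re}\,\psi(\frac12+\frac{ix}{2\pi T})$ and $\psi$ is the digamma function. We assume only that $\Gamma_0\ge0$, $\Omega\,\alpha(\Omega)\ge0$, $\Gamma\not\equiv0$, and

$$\int d\Omega\,|\alpha|\,[n_B(|\Omega|)+(|\Omega|+T)^{-1}]<\infty .$$

The spectrum $\alpha$ may depend on $T$ in any way, so self-consistent baths are included. We call the bath *symmetric* if $\alpha$ is odd. The class (5) contains phonons, the Fermi liquid with $\Gamma\propto\epsilon^2+\pi^2T^2$, the marginal Fermi liquid [15], and the spatially random Yukawa-SYK theory [16].

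## III. RESULTS AND DISCUSSION

*An identity for every local self-energy.* At $\nu=2\pi T$ the mean in Eq. (3) has a single term. Hence, whatever $\Sigma$ may be,

$$R_H(2\pi iT)=R_0.\tag{6}$$

Maslov and Chubukov [17] used this collapse of the frequency sum for $\sigma_{xx}$ in a Fermi liquid. In the Hall constant the self-energy cancels altogether, so no Fermi liquid assumption is needed.

For bounded $\Sigma$, Eq. (3) also gives $R_H(i\infty)=R_0$. On the other hand, Eq. (1) gives $R_H(i\nu)\propto(\Gamma_{tr}+\nu)/(\Gamma_H+\nu)$. This takes equal values at $\nu=2\pi T$ and $\nu=\infty$ only if $\Gamma_H=\Gamma_{tr}$. Thus Eq. (1) with unequal rates cannot hold at all frequencies.

Whenever $R_H$ is bounded and analytic in the upper half-plane, Poisson's formula turns Eq. (6) into

$$\int_0^\infty d\omega\,\frac{4T\,{\rm Re}\,R_H(\omega)}{\omega^2+4\pi^2T^2}=R_0.\tag{7}$$

The sum rules of Refs. [13,18] follow from high-frequency asymptotics. Equation (7) instead constrains the response at thermal frequencies.

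*Sharp bounds.* For every self-energy of the form (5) and every $T>0$,

$$1\le r(0)\le\frac43,\qquad\text{and}\qquad 1\le r(0)\le\frac65\ \text{ for a symmetric bath.}\tag{8}$$

None of these constants can be improved.

To prove this, introduce $u=\tanh(\epsilon/2T)$ and $s=\tanh(\Omega/2T)$. Under the dc weight $-f'(\epsilon)$, the variable $u$ is uniform on $(-1,1)$. The addition formula for $\tanh$ gives

$$n_B(\Omega)+f(\Omega-\epsilon)=\frac{1-s^2}{2s(1-su)},\qquad\text{so that}\qquad\Gamma=\int\frac{d\chi(s)}{1-su}\tag{9}$$

with a positive measure $\chi$. The impurity rate is an atom at $s=0$.

The Schwarz inequality applied to Eq. (9) gives $2(\partial_u\Gamma)^2\le\Gamma\,\partial_u^2\Gamma$. Therefore *the lifetime $\tau=1/2\Gamma$ is a concave function of $u$*. Also $r(0)=\langle\tau^2\rangle/\langle\tau\rangle^2\ge1$.

In both cases of Eq. (8) we may regard $\tau$ as a positive, concave, nonincreasing function of a variable $v\in(0,1)$:

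- In general, take the decreasing rearrangement of $\tau$, with $v$ uniform. It is concave because the length of the interval $\{\tau\ge c\}$ is concave in $c$.
- For a symmetric bath, take $v=u^2$. Then $\Gamma=\int d\chi/(1-s^2v)$ is nondecreasing in $v$, and the same Schwarz inequality applies.

Let $\tau_*=c(1-v)$ have the same mean as $\tau$. The difference $\tau-\tau_*$ is concave, has zero mean, and is nonnegative as $v\to1$. It is therefore nonpositive below some $v_0$ and nonnegative above it. Let $k$ be the value of the nonincreasing function $\tau+\tau_*$ at $v_0$. Then

$$\langle\tau^2\rangle-\langle\tau_*^2\rangle=\langle(\tau-\tau_*)(\tau+\tau_*-k)\rangle\le0 .$$

Hence $r(0)\le\langle(1-v)^2\rangle/\langle1-v\rangle^2$. This equals $4/3$ for uniform $v$, which is Favard's inequality [19], and $6/5$ for $v=u^2$.

Impurities alone give $r=1$. A single mode gives $\tau\propto1-su$, and a symmetric pair of modes gives $\tau\propto1-s^2u^2$. These approach the two upper bounds as $\Omega/T\to\infty$, which completes the proof.

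Equation (8) may be restated as

$$\tfrac34\,\Phi\rho(T)\le\omega_c\cot\theta_H(T)\le\Phi\rho(T).\tag{10}$$

No bath, however singular, can give $\rho$ and $\cot\theta_H$ different temperature exponents. The Fermi liquid value $r(0)\simeq1.05$ of Ref. [9] is one point in the allowed interval.

Quantum Monte Carlo studies use $R_H(2\pi iT)$ as a proxy for the dc Hall constant [20]. By Eqs. (6) and (8), its worst-case error within the class (5) is 25%.

The sharp bound extends to finite frequency in the weak-coupling limit, where $\alpha,\Gamma_0,\omega\to0$ in proportion and $M\to2\Gamma(y)-i\omega$. The function $F(z)=\langle(2\Gamma+z)^{-1}\rangle$ is a Stieltjes function with $zF\to1$ at infinity. Its reciprocal therefore has the form $c+z+\int_0^\infty d\tilde\chi(x)\,z/(x+z)$ with $\tilde\chi\ge0$ [21]. Since $r=d(1/F)/dz$ at $z=-i\omega$,

$$|r(\omega)-1|\le\int\frac{x\,d\tilde\chi(x)}{x^2+\omega^2}\le r(0)-1\le\frac13 .\tag{11}$$

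*Arbitrary frequency and coupling.* Put $E=T+h$ and define the single rate

$$\Delta(\omega)=\Gamma_0+h+\int d\Omega\,|\alpha(\Omega)|\,\kappa(|\Omega|),\qquad\kappa(\Omega)=n_B(\Omega)+\frac h{\Omega+E}.$$

Let $\lesssim$ and $\asymp$ denote one- and two-sided bounds with absolute constants. For every self-energy (5), every $T>0$ and every real $\omega$,

$$|\sigma_{xx}(\omega)|\asymp\frac\Phi{\Delta(\omega)},\qquad|\sigma_{xy}(\omega)|\lesssim\frac{|\Psi|}{\Delta(\omega)^2},\qquad\text{hence}\qquad|R_H(\omega)|\lesssim|R_0|.\tag{12}$$

The second bound is also two-sided when $\Delta(\omega)\le(1+c)\Delta(0)$, for an absolute constant $c>0$.

We first record properties of the weight. Since $w$ is the convolution of $-f'$ with the uniform density on $(-h,h)$,

$$w\le\frac1E,\qquad\Pr(|y|<E)\ge\tanh\tfrac12,\qquad\Pr(|y|>h)\le\frac Th,\qquad\Pr(|y|>h+x)\le2e^{-x/T}.$$

Define

$$g(y)=1+\frac{|y|}E+\ln\Big[1+\frac{2h}{T+(h-|y|)_+}\Big].$$

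Then $\langle g^4\rangle\lesssim1$. The linear term is controlled by the exponential tail. On $|y|<h$ the logarithm has an integrable singularity, and on $|y|>h$ it contributes at most $\min(1,T/h)\ln^4(1+2h/T)\lesssim1$.

Now consider one mode $\Omega>0$, and put $x=\Omega-y$. Modes with $\Omega<0$ follow from the reflection $y\to-y$. The mode contributes $|\alpha|(q-ip)$ to $M$, where

$$q=\pi[2n_B(\Omega)+f(x-h)+f(x+h)],\qquad p=P(x+h)-P(x-h).$$

The function $P$ is even, with $P'(x)=4\pi T\sum_{n\ge0}\omega_nx/(\omega_n^2+x^2)^2$ and $xP'(x)\to1$ for $x/T\to\infty$. Thus $0\le P'(x)\lesssim1/(x+T)$ for $x\ge0$, and $P'(x)\gtrsim1/x$ for $x\ge T$. It follows that $p$ has the sign of $x$, and that

$$|p|\lesssim\ln\Big[1+\frac{2h}{T+\big||x|-h\big|}\Big].\tag{13}$$

With $p_\pm$ the positive and negative parts of $p$, we need four estimates.

(a) $p_-\lesssim gq$. If $p<0$ then $y>\Omega$, so $q\ge\pi/2$ and $\big||x|-h\big|\ge(h-y)_+$. Now apply Eq. (13).

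(b) $q+p_+\gtrsim\kappa/g$. We always have $q\ge2\pi n_B$. If $x-h\le T$, then also $q\ge\pi f(T)\gtrsim1$. Otherwise $p\gtrsim h/(x+h)\ge h/[(\Omega+E)g]$.

(c) $q\lesssim\kappa$ on $|y|<E$. For $\Omega<6E$ this holds because $\kappa\gtrsim1$. For $\Omega\ge6E$, use $f(x\pm h)\le e^{-(\Omega-2E)/T}$. This is $\lesssim n_B$ if $h\le T$, and $\lesssim T/\Omega\lesssim\kappa$ if $h>T$.

(d) $\langle|p|\rangle\lesssim h/(\Omega+E)$. For $\Omega<6E$, Eq. (13) and $w\le1/E$ give $\langle|p|\rangle\lesssim\min(h/T,1)$, which suffices. For $\Omega\ge6E$, Eq. (13) gives $|p|\lesssim h/\Omega$ on $|y|<\Omega/2$. The remaining region has probability $\lesssim T/\Omega$, and there $|p|\lesssim h/T$.

Summing over modes, write $M=A-i(Y_+-Y_-)$, where

$$A=2\Gamma_0+\int|\alpha|q,\qquad Y_+=2h+\int|\alpha|p_+,\qquad Y_-=\int|\alpha|p_- .$$

By (a), $Y_-\lesssim gA$, so $A+Y_+\lesssim g|M|$. By (b), this gives $|M|\gtrsim\Delta/g^2$. By (c) and (d), the mean of $|M|$ over $|y|<E$ is $\lesssim\Delta$. Using $\langle g^4\rangle\lesssim1$ and Jensen's inequality, we obtain

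$$\langle|M|^{-2}\rangle\lesssim\Delta^{-2},\qquad\langle|M|^{-1}\rangle\gtrsim\Delta^{-1}.\tag{14}$$

The first inequality gives the upper bounds on both conductivities.

It remains to exclude phase cancellation in $S=|\langle M^{-1}\rangle|$. Let $X={\rm Re}\,M^{-1}=A/|M|^2\ge0$. Estimate (a) implies $|M|^{-1}\le{\rm Im}\,M^{-1}+CgX$ with an absolute constant $C$. Since $X\lesssim g^2/\Delta$,

$$\langle gX\rangle^2\le\langle X\rangle\langle g^2X\rangle\lesssim S/\Delta .$$

Equation (14) now gives $1\lesssim S\Delta+(S\Delta)^{1/2}$. Hence $S\gtrsim1/\Delta$, which proves Eq. (12).

For the two-sided statement, note that $A\ge2\Delta(0)$ and $|M^{-2}-A^{-2}|\le2|{\rm Im}\,M|/A^3$. By (d), $\langle M^{-2}\rangle$ differs from $\langle A^{-2}\rangle$ by $\lesssim[\Delta(\omega)-\Delta(0)]/\Delta(0)^3$. By (c), $\langle A^{-2}\rangle\gtrsim\Delta(\omega)^{-2}$, and this dominates when $c$ is small.

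*The simplified Hubbard model.* Reference [8] concerns strong scattering in a finite band, so we return to Eq. (2). Take a semielliptic band of half-width $2t$, with $\Phi,\Psi$ bounded and supported on it. Take any $U\ne0$, and fix the densities of both species, with $0<n_\downarrow<1$. The exact local propagator $\mathcal G$ obeys [22]

$$\mathcal G=\frac{1-n_\downarrow}{z-t^2\mathcal G}+\frac{n_\downarrow}{z-U-t^2\mathcal G},\qquad\zeta=t^2\mathcal G+\frac1{\mathcal G},\qquad z=\epsilon+\mu.\tag{15}$$

This is a cubic equation independent of $T$. In the metal, $\mathcal G$ is nonreal at the Fermi level. A nonreal root of a real cubic is simple, so $\mathcal G$ and $\zeta$ are analytic there. Wherever ${\rm Im}\,\mathcal G\neq0$, the imaginary part of Eq. (15) gives

$$1-t^2|\mathcal G|^2=\frac{t^2U^2n_\downarrow(1-n_\downarrow)}{|z-t^2\mathcal G|^2\,|z-U-t^2\mathcal G|^2}.$$

The right side is bounded away from zero, so $\zeta$ keeps a finite distance from $[-2t,2t]$. The dc integrands are therefore bounded, and analytic near the Fermi level. The Sommerfeld expansion gives

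$$\rho(T)=\rho(0)+O(T^2),\qquad\tan\theta_H(T)=\tan\theta_H(0)+O(T^2),\qquad0<\rho(0)<\infty.\tag{16}$$

At $T=0$, split the frequency integrals in Eq. (2) at $0$ and $-\nu$. Each of the three pieces is analytic in $\nu$ near zero and vanishes at $\nu=0$. Both conductivities are thus analytic at $\omega=0$, and only integer powers of $\omega$ occur.

The exponents of Ref. [8] can therefore only be effective ones, and there is no $T$-linear term in the resistivity. The x-ray edge singularity belongs to the propagator of the immobile electrons, which does not enter Eq. (2).

*A local model with two rates.* To evade Eq. (8), the lifetime must fail to be concave in $u$. Elastic scattering can achieve this, because it is not thermally smeared. The following construction is an analogue, in energy, of the cold spots in momentum of Ref. [6].

Return to the wide band, and hybridize each site with its own free-fermion reservoir having a node at the Fermi level. For $\eta=0$ or $1$, choose the hybridization function

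$$\Sigma_r(z)=-\frac{2a}{(\eta+1)\pi}\,z\,\big[\ln(1+i\Lambda/z)\big]^{\eta+1},\qquad a>0.\tag{17}$$

It is causal, since it is bounded and analytic in the upper half-plane, with

$$\Gamma_r(\epsilon)=\frac{2a}\pi|\epsilon|\arctan\frac\Lambda{|\epsilon|}\,\Big[\tfrac12\ln\Big(1+\frac{\Lambda^2}{\epsilon^2}\Big)\Big]^\eta\ge0 .$$

Write $\ell(\epsilon)=\ln(\Lambda/|\epsilon|)$. Add a symmetric bath with $\Gamma_0=0$ and $\alpha(\Omega)=b\,\Omega/[1+\ell(\Omega)]^\eta$ on $|\Omega|<\Lambda$, where $b>0$. The wide-band local propagator does not depend on $\Sigma$, so the self-energies (5) and (17) add. No parameter depends on temperature. The case $\eta=0$ is a linear node together with an Ohmic bath.

Let $L=\ln(\Lambda/T)$, and put $J=L$ for $\eta=0$ and $J=\ln2$ for $\eta=1$. Define

$$\Gamma_H=\frac{\pi^4b\,T^2}{4aL^{2\eta+1}},\qquad\Gamma_{tr}=\frac{(\eta+1)\pi T}L .$$

As $T\to0$ with $\omega/\Gamma_H$ fixed,

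$$\sigma_{xx}(\omega)\simeq\frac{\Phi J}{4aT},\qquad\cot\theta_H(\omega)\simeq\frac{2^\eta\pi^3bJ\,T^2}{\omega_c}\Big(1-\frac{i\omega}{\Gamma_H}\Big),\tag{18}$$

where $\simeq$ means that the ratio tends to one. With $\omega/\Gamma_{tr}>0$ fixed instead,

$$\sigma_{xx}(\omega)\simeq\frac\Phi{8aTL^\eta}\int_{-\infty}^\infty\frac{{\rm sech}^2(x/2)\,dx}{|x|-i\omega/\Gamma_{tr}}.\tag{19}$$

In deriving these results, implied constants may depend on $a,b,\Lambda$ and the scaled frequency. For small $\epsilon$, Eq. (17) gives

$$\Gamma_r\simeq a|\epsilon|\ell^\eta,\qquad-\frac{d\,{\rm Re}\,\Sigma_r}{d\epsilon}\simeq\lambda(\epsilon)\equiv\frac{2a\,\ell^{\eta+1}}{(\eta+1)\pi}.$$

The bath rate at the Fermi level is

$$\gamma=\pi\int\frac{\alpha(\Omega)\,d\Omega}{\sinh(\Omega/T)}\simeq\frac{\pi^3bT^2}{2L^\eta}.$$

By the symmetric form of Eq. (9), the bath rate at any energy lies between $\gamma$ and $\gamma\cosh^2(\epsilon/2T)$. The bath contribution to $d\Sigma_1/d\epsilon$ is bounded for $|\epsilon|<\Lambda/2$, because $\alpha$ is Lipschitz inside the cutoff and $P'$ is odd with $|P'(x)|\lesssim1/|x|$. Note that $\ell(\gamma)\simeq2L$ and $\Gamma_H\simeq2\gamma/\lambda(\gamma)$.

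Energies $|y|>\sqrt{\Lambda T}$ are negligible, since their weight is $O(e^{-\sqrt{\Lambda/T}})$ and $|M|\ge2\gamma$. For all other $y$,

$${\rm Re}\,M\gtrsim\gamma+|y|L^\eta.\tag{20}$$

First fix $\omega/\Gamma_H$, and put $y=\epsilon_0x$ with $\epsilon_0=\gamma/[a(2L)^\eta]$. Then $h/\epsilon_0\to0$ and $4Tw\to1$. For $x\ne0$,

$$M/2\gamma\to1+|x|-i\omega/\Gamma_H .$$

Equation (20) permits dominated convergence for $M^{-2}$, giving

$$\langle M^{-2}\rangle\simeq\frac{\epsilon_0}{8T\gamma^2(1-i\omega/\Gamma_H)}\simeq\frac1{2^{\eta+2}\pi^3ab\,T^3(1-i\omega/\Gamma_H)}.\tag{21}$$

For $\langle M^{-1}\rangle$, fix a large number $K$. By Eq. (20), the regions $|y|<K\epsilon_0$ and $|y|>T/K$ contribute $O[\ln K/(TL^\eta)]$. Between them, $M=2a|y|\ell(y)^\eta$ and $w=1/4T$, with relative errors $O(1/K)+o(1)$. This middle region gives

$$\frac1{4aT}\int_{K\epsilon_0}^{T/K}\frac{dy}{y\,\ell(y)^\eta}\simeq\frac1{4aT}\int_L^{2L}\frac{d\ell}{\ell^\eta}=\frac J{4aT},$$

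which exceeds the other contributions by a factor of order $L$. Letting $T\to0$ and then $K\to\infty$, and using Eq. (21), we obtain Eq. (18).

Now fix $\omega/\Gamma_{tr}>0$ and put $y=Tx$. Then $M/(2aTL^\eta)\to|x|-i\omega/\Gamma_{tr}$. Moreover $|{\rm Im}\,M|\gtrsim\omega L^{\eta+1}\gtrsim TL^\eta$ for $|y|<\sqrt{\Lambda T}$. Dominated convergence gives Eq. (19).

For $\eta=1$ the dc laws contain no logarithms:

$$\rho\simeq\frac{4a}{\Phi\ln2}\,T,\qquad\cot\theta_H\simeq\frac{2\pi^3b\ln2}{\omega_c}\,T^2,\qquad R_H\propto\frac1T.\tag{22}$$

For both values of $\eta$, the Hall angle is a Lorentzian on the scale $\Gamma_H$, over which $\sigma_{xx}$ is constant to leading order. The longitudinal spectral weight lies on the much larger scale $\Gamma_{tr}$. There is no conflict with Eq. (6), because the line shape (19) has a logarithmic peak and is not the Lorentzian of Eq. (1).

The scope of these results should be kept in mind. Apart from the discussion of Ref. [8], they assume one wide band, and do not restrict the finite-band crossovers of Refs. [10–12]. We have not determined the best constants in Eq. (12). The reservoir (17) was chosen to show that two rates are possible. Its node is placed at the Fermi level by assumption, and the limits are approached only logarithmically, so we do not propose it as a model of the cuprates.

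In conclusion, local scattering by bosons in a wide band cannot separate the dc Hall and transport rates by more than a factor $4/3$, and cannot make the ac Hall constant parametrically large. The x-ray edge singularities of the simplified Hubbard model do not produce anomalous transport exponents either. A local self-energy with a node at the Fermi level does give two rates, and can yield $\rho\propto T$ together with $\cot\theta_H\propto T^2$ down to zero temperature.

## REFERENCES

[1] T. R. Chien, Z. Z. Wang, and N. P. Ong, Phys. Rev. Lett. **67**, 2088 (1991).

[2] S. G. Kaplan *et al.*, Phys. Rev. Lett. **76**, 696 (1996).

[3] P. W. Anderson, Phys. Rev. Lett. **67**, 2092 (1991).

[4] P. Coleman, A. J. Schofield, and A. M. Tsvelik, Phys. Rev. Lett. **76**, 1324 (1996).

[5] G. Kotliar, A. Sengupta, and C. M. Varma, Phys. Rev. B **53**, 3573 (1996).

[6] A. Carrington *et al.*, Phys. Rev. Lett. **69**, 2855 (1992); L. B. Ioffe and A. J. Millis, Phys. Rev. B **58**, 11631 (1998).

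[7] A. Khurana, Phys. Rev. Lett. **64**, 1990 (1990); A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[8] M. S. Laad and L. Craco, arXiv:cond-mat/9806076.

[9] E. Lange and G. Kotliar, Phys. Rev. B **59**, 1800 (1999).

[10] W. Ding, R. Žitko, and B. S. Shastry, Phys. Rev. B **96**, 115153 (2017).

[11] D. Valentinis, J. Schmalian, S. Sachdev, and A. A. Patel, Phys. Rev. Research **8**, 013299 (2026).

[12] G. Morpurgo, L. Rademaker, C. Berthod, and T. Giamarchi, arXiv:2310.10466.

[13] P. Voruganti, A. Golubentsev, and S. John, Phys. Rev. B **45**, 13945 (1992); E. Lange and G. Kotliar, Phys. Rev. Lett. **82**, 1317 (1999).

[14] P. B. Allen and B. Mitrović, Solid State Phys. **37**, 1 (1982).

[15] C. M. Varma *et al.*, Phys. Rev. Lett. **63**, 1996 (1989).

[16] A. A. Patel, H. Guo, I. Esterlis, and S. Sachdev, Science **381**, 790 (2023).

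[17] D. L. Maslov and A. V. Chubukov, Phys. Rev. B **86**, 155137 (2012).

[18] H. D. Drew and P. Coleman, Phys. Rev. Lett. **78**, 1572 (1997).

[19] J. Favard, Bull. Sci. Math. **57**, 54 (1933).

[20] W. O. Wang *et al.*, Phys. Rev. Research **3**, 033033 (2021); E. Z. Zhang and T. P. Devereaux, arXiv:2606.12665.

[21] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions* (de Gruyter, Berlin, 2012), Chaps. 6 and 7.

[22] U. Brandt and C. Mielsch, Z. Phys. B **75**, 365 (1989); J. K. Freericks and V. Zlatić, Rev. Mod. Phys. **75**, 1333 (2003).
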